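\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{prior}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Online Discrepancy for Product Distributions\\ and Bounded Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the best horizon-independent terminal discrepancy of online signing for centered sub-exponential and sub-Gaussian product inputs. The answer is joint in the dimension $n$, the sparsity $k$, the tail parameter $\sigma$ and the failure probability $e^{-r}$, with sharpness in the sub-Gaussian case proved for $r\le n$. Its leading term $\sqrt k$ does not involve $\sigma$. For dense noncentered inputs we lower Wengiel's leading term $\sigma^4\sqrt n$ to $\sigma^2\sqrt n$.

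For Gaussian and Rademacher inputs, the optimal failure probability at discrepancy $O(\sqrt n)$ is $\exp(-\Theta(n/\log\log n))$. This improves the previous horizon-independent guarantee $\exp(-\Omega(\sqrt n))$ and disproves Wengiel's Gaussian confidence conjecture. We also answer Wengiel's question on joint parameter dependence affirmatively.

For bounded inputs we remove independence altogether. Against an oblivious sequence in $[-1,1]^n$, the optimal terminal discrepancy is $\Theta(\sqrt{n+r\log n})$ and the optimal prefix discrepancy is $\Theta(\sqrt{n+\log n\log T})$.
\end{abstract}

\tableofcontents

\section{Introduction}

An online signing rule receives vectors $v_1,v_2,\ldots\in\R^n$ and must attach a sign $x_t\in\{\pm1\}$ to $v_t$ before it sees $v_{t+1}$. Write $d_T=\sum_{t\le T}x_tv_t$. The \emph{terminal discrepancy} at a time $T$ fixed in advance is $\norm{d_T}_\infty$, and the \emph{prefix discrepancy} is $\max_{t\le T}\norm{d_t}_\infty$.

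Offline, $n$ vectors in $[-1,1]^n$ can be signed with discrepancy $O(\sqrt n)$ \cite{Spe85}. Online, an adversary who sees the signs can force order $\sqrt{n\log n}$ in $n$ rounds \cite{Spe94}, and more as the game continues.

\paragraph{Random inputs and the horizon-independent scale.}
Randomness in the input restores the offline scale. For Rademacher entries, Bansal and Spencer \cite{BS20} achieved $O(\sqrt n)$ at every fixed time with failure probability $\exp(-c\sqrt n)$. Wengiel extended this to unbounded entries.

\begin{prior}[\cite{Wen26a}]
Let all entries $v_t(i)$ be independent, with variance one and $\psi_1$-norm at most $\sigma$. A deterministic online rule depending only on $n,\sigma$ satisfies
$\P(\norm{d_T}_\infty>C\sigma^4\sqrt n)\le\exp(-c\sigma^3\sqrt n)$ for every $T$.
\end{prior}

The power $\sigma^4$ is necessary at this particular failure probability \cite{Wen26a}, so the theorem fixes one point of a trade-off between discrepancy and confidence. We ask for the whole trade-off, and for what survives without independence.

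\subsection{Main results}

Fix $\alpha\in\{1,2\}$, $1\le k\le n$ and $\sigma\ge2$, and put $p=k/n$. In the \emph{product model}, $v_t(i)=\xi_t(i)w_t(i)$. Conditionally on the past, the $2n$ variables at time $t$ are independent, the masks $\xi_t(i)$ are $\Ber(p)$, and the marks satisfy
\begin{equation}\label{eq:model}
 \E w_t(i)=0,\qquad \Var w_t(i)=1,\qquad \E\exp(|w_t(i)/\sigma|^\alpha)\le2 .
\end{equation}
The laws of the marks may depend on the coordinate and on the past. Dense inputs correspond to $k=n$. Put $\LL=\log\log(e^en)$, $\bar\sigma=\sigma(\log\sigma)^{1/\alpha}$, and
\begin{equation}\label{eq:D}
 \DD=\sqrt k+\sigma(\log n+r)^{1/\alpha}
 +\bar\sigma\log\Big(e+\frac{\log n}{\log(e+\bar\sigma^2/k)}\Big)
 +\sqrt{pr\LL}.
\end{equation}
Unspecified constants $c,C$ are positive and absolute.

\begin{theorem}[Product inputs]\label{thm:upper}
For every $r\ge0$ there is a deterministic online rule such that, in the product model,
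\[
 \P(\norm{d_T}_\infty>C\DD)\le e^{-r}\qquad\text{for every }T.
\]
The rule depends only on $n,k,\sigma,\alpha$ and, when $\alpha=2$, on $r$.
\end{theorem}

\begin{theorem}[Matching lower bound]\label{thm:lower}
Let $r\ge2$, and assume $r\le n$ if $\alpha=2$. There is a law satisfying \eqref{eq:model} such that, for i.i.d.\ marks with this law and all sufficiently large $T$, every randomized online rule has
\[
 \P(\norm{d_T}_\infty>c\DD)>e^{-r}.
\]
The rule may know the law, $T$ and $r$. For $\alpha=2$ and $r>n$, the same holds with the last term of \eqref{eq:D} omitted.
\end{theorem}

The lower bounds for the first three terms follow from constructions in \cite{Wen26a}. The upper bound and the fourth term are new. We record three consequences.

\paragraph{The tail parameter leaves the leading term.}
For dense centered sub-exponential inputs, Theorem~\ref{thm:upper} gives $O(\sqrt n+\sigma\LL\log\sigma+\sigma r)$. The discrepancy is therefore $O(\sqrt n)$, with an absolute constant, even when $\sigma$ is as large as $\sqrt n/(\LL\log(2n))$.

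\paragraph{The Gaussian confidence conjecture is false.}
It is conjectured in \cite[Section~7]{Wen26a} that Gaussian marks admit the bound $C(\sqrt k+\sqrt{\log(2n)+r})$. Let the inputs be dense and i.i.d.\ with any fixed centered unit-variance sub-Gaussian law. By Theorem~\ref{thm:upper} and Proposition~\ref{prop:loglog} below, the optimal discrepancy for $2\le r\le n$, large $n$ and large $T$ is
\[
 \Theta\big(\sqrt{n+r\log\log n}\big).
\]
The conjecture thus fails at $k=r=n$. At discrepancy $C\sqrt n$ with $C$ a large constant, the best failure probability is $\exp(-\Theta(n/\log\log n))$. This also settles the confidence in the setting of Bansal and Spencer.

\paragraph{The joint parameter question has a positive answer.}
It is asked in \cite[Section~7]{Wen26a} whether $O(\sqrt n\,\LL)$ can be achieved, with probability $9/10$, for all centered unit-variance laws with $\psi_2$-norm at most $\sqrt{n/\log(n+1)}$. Here $\bar\sigma\le\sqrt n$, so Theorem~\ref{thm:upper} gives this bound.

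\medskip
Theorem~A does not assume centering. The next result improves it under its own hypotheses.

\begin{theorem}[Noncentered inputs]\label{thm:noncentered}
Let $k=n$ and drop the condition $\E w_t(i)=0$ from \eqref{eq:model}. There is a deterministic rule, with the same dependence on parameters as in Theorem~\ref{thm:upper}, such that for every $T$, with probability at least $1-e^{-r}$,
\[
 \norm{d_T}_\infty\le
 \begin{cases}
 C(\sigma^2\sqrt n+\sigma^3\log^2\sigma+\sigma r),&\alpha=1,\\
 C_\sigma\sqrt{n+r\LL},&\alpha=2,
 \end{cases}
\]
where $C_\sigma$ depends only on $\sigma$.
\end{theorem}

The term $\sigma^2\sqrt n$ cannot be lowered when the means may depend on the past (Remark~\ref{rem:means}). Finally, for bounded inputs no distributional assumption is needed.

\begin{theorem}[Oblivious inputs]\label{thm:oblivious}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] There is a randomized online rule, depending only on $n$, such that for every fixed sequence in $[-1,1]^n$, every $T$ and every $r\ge0$,
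\[
 \P\big(\norm{d_T}_\infty>C\sqrt{n+r\log n}\big)\le e^{-r}.
\]
In particular, its prefix discrepancy is at most $C\sqrt{n+\log n\,\log(T/\delta)}$ with probability at least $1-\delta$.
\item[(ii)] For every randomized online rule, $r>0$ and $T\ge\max\{n,r\}$, some fixed sequence in $[-1,1]^n$ gives $\P(\norm{d_T}_\infty>c\sqrt{n+r\log n})>e^{-r}$. For every $T\ge n$, some fixed sequence gives prefix discrepancy at least $c\sqrt{n+\log n\log T}$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

Part (i) applies to every random process in $[-1,1]^n$ that is independent of the rule's random choices. In particular it gives horizon-independent discrepancy $O(\sqrt n)$ for i.i.d.\ arrivals from an arbitrary distribution on the cube.

\subsection{Comparison with previous work}

Table~\ref{tab} lists the closest results.

\paragraph{Product inputs.}
Besides Theorem~A, \cite{Wen26a} contains several bounds for centered inputs. In the dense sub-exponential case they include $O(\bar\sigma(\sqrt n+r))$, and for sub-Gaussian marks they include $O(\sqrt k+\bar\sigma(\log(2n)+r))$. All of them are linear in $r$. For $T$ proportional to $n$, the exact limiting constant is known \cite{FJLN26,JL26}. For random supports of a fixed size $s$ and entries of modulus one, the optimal order is $\sqrt s+\log\log n$ \cite{AT26b,Wen26b}; the third term of \eqref{eq:D} is the analogous effect for product laws.

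\paragraph{Oblivious inputs.}
The sub-Gaussian walks of \cite{KRR24,AA26} give terminal discrepancy $O(\sqrt{n(\log n+r)})$ on the cube. Altschuler and Tikhomirov \cite{AT26a} and Hmadi \cite{Hma26} reached $O(\sqrt n)$ for all prefixes, in Hmadi's version with failure probability $CT\exp(-cn/\log^2n)$. Hmadi also showed that $\log^2$ is a barrier for the pointwise curvature method with one-dimensional compact potentials. The known obstruction to $O(\sqrt n)$ required $\log T\gg n$ \cite{KRR24,Hma26}. Theorem~\ref{thm:oblivious} locates the threshold at $\log T\asymp n/\log n$ and removes the horizon from the terminal bound. The results of \cite{AT26a,Hma26} also cover sparse vectors, which our upper bound does not.

\begin{table}[t]
\centering\small
\caption{Guarantees for dense inputs. Terminal bounds hold at every fixed time.}\label{tab}
\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
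Work & Input and objective & Discrepancy; failure probability\\
\midrule
\cite{BS20} & Rademacher; terminal & $O(\sqrt n)$; $e^{-c\sqrt n}$\\
\cite{Wen26a} & $\psi_1$-norm $\sigma$; terminal & $O(\sigma^4\sqrt n+\sigma r)$; $e^{-r}$\\
Theorem~\ref{thm:upper} & $\psi_1$-norm $\sigma$, centered; terminal & $O(\sqrt n+\sigma\LL\log\sigma+\sigma r)$; $e^{-r}$\\
Theorem~\ref{thm:upper} & Rademacher or Gaussian; terminal & $O(\sqrt n)$; $e^{-cn/\LL}$ (optimal)\\
\midrule
\cite{Hma26} & Oblivious in $[-1,1]^n$; prefix & $O(\sqrt n)$; $CTe^{-cn/\log^2n}$\\
Theorem~\ref{thm:oblivious} & Oblivious in $[-1,1]^n$; terminal & $O(\sqrt n)$; $e^{-cn/\log n}$ (optimal)\\
\bottomrule
\end{tabularx}
\end{table}

\section{Technical overview and preliminaries}

\paragraph{Where the logarithms come from.}
Suppose that $m$ coordinates are high. If $t$ consecutive arrivals are nearly orthogonal to a suitable gradient, then a constant fraction of these coordinates rise by $\sqrt t$, whatever the signs. This can be repeated over about $\log n$ stages, with $m$ shrinking geometrically. An oblivious adversary pays $O(1)$ in log-probability per step, for guessing the sign. A product distribution pays $O(j)$ per step in stage $j$, a small-ball cost. With total budget $r$, the best gains are $\sqrt{r\sum_j1}$ and $\sqrt{r\sum_j1/j}$, which are $\sqrt{r\log n}$ and $\sqrt{r\LL}$.

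\paragraph{A Fourier formula for the better sign.}
To match this from above, a drift estimate must see small-ball probabilities. Since $e^{-|y|}$ is the characteristic function of the Cauchy law, the exponential moment of the better of two signs is an integral of a product over coordinates. Proposition~\ref{prop:step} uses this to treat many small contributions and rare large ones together.

\paragraph{The potential.}
As in \cite{Wen26a}, which builds on \cite{BS20,PV23}, we minimize a regularized maximum and iterate an exponential moment in the manner of \cite{Haj82}. The division into light and heavy coordinates, and the Cauchy--Schwarz bound for collisions of heavy ones, are also adapted from \cite{Wen26a}. Our regularizer has a new curvature profile, close to the largest that Proposition~\ref{prop:step} permits. In one parameter range we add a second level, which switches off the contribution of the bulk while a few coordinates dominate.

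\paragraph{Oblivious inputs.}
We use the coupled Metropolis walks of \cite{AA26,AT26a}; see also \cite{LSS22,SV26}. The new ingredient is a non-product stationary density whose curvature is bounded at \emph{every} point, so that the coupling never fails.

\paragraph{Notation.}
Let $\lg u=u$ for $0\le u\le1$ and $\lg u=1+\log u$ for $u\ge1$. This function is concave and increasing. Let $\nu$ be the standard Cauchy law, so that $\int e^{ity}\,\nu(dt)=e^{-|y|}$. We write $\E[Z;E]=\E[Z\mathbf 1_E]$ and $a\wedge b=\min\{a,b\}$. One-step expectations are conditional on the past.

\section{A common one-step estimate}

\subsection{Anti-concentration}

For a finite measure $\Pi$ and a measurable function $S\ge0$, put
\[
 G(t)=\int(1-\cos tS)\,d\Pi,\qquad \GG(\Pi)=-\log\int e^{-G}\,d\nu .
\]
The second half of the following proof is Esseen's argument \cite{Ess68}.

\begin{lemma}\label{lem:esseen}
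If $0\le b\le1$ and $\int b^2d\Pi\le1$, then $\GG(\Pi)\ge c\lg\big(\int b\,(1\wedge S)\,d\Pi\big)$.
\end{lemma}

\begin{proof}
Let $\Theta(\tau)=\int(1\wedge\tau^2S^2)\,d\Pi$. Suppose first that $\Theta(1)\le1$, and let $\tau\in[1,\infty]$ be the supremum of the set where $\Theta\le1$. For $|t|\le\tau$ we have $G(t)\le2$, so
\[
 \GG\ge\int(1-e^{-G})\,d\nu\ge\frac13\int_{|t|\le\tau}G\,d\nu\ge cI,
 \qquad I=\int\min\{1,S,\tau S^2\}\,d\Pi .
\]
For the last inequality, integrate $1-\cos tS$ over $|t|\le\tau\wedge S^{-1}$ if $S\le1$, and over $|t|\le1$ otherwise. If $\tau<\infty$, then $I\ge\Theta(\tau)/\tau=1/\tau$. Distinguishing $b\le\tau S$ from $b>\tau S$ gives
$b(1\wedge S)\le\min\{1,S,\tau S^2\}+b^2/\tau$. Hence $\int b(1\wedge S)\,d\Pi\le2I$, as required.

Now suppose $\Theta=\Theta(1)>1$. Then $\int b(1\wedge S)\,d\Pi\le\sqrt\Theta$. The first case, applied to $\Pi/\Theta$, has $I\ge1$, so $\GG(\Pi)\ge c$. Jensen's inequality for the probability measure $(1\wedge S^2)\,d\Pi/\Theta$ gives
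\[
 \int e^{-G}d\nu\le\sup_{y>0}\int\exp\Big(-\Theta\,\frac{1-\cos ty}{1\wedge y^2}\Big)\nu(dt)\le\frac C{\sqrt\Theta}.
\]
Indeed, $1-\cos ty\ge cy^2\operatorname{dist}(t,2\pi\mathbb Z/y)^2$, so the Lebesgue integral over any unit interval is at most $C/\sqrt\Theta$. Thus $\GG\ge\max\{c,\frac12\log\Theta-C\}\ge c'\lg\sqrt\Theta$.
\end{proof}

\subsection{The better of two signs}

Let $\omega\ge0$ be an even function that vanishes on $[-1,1]$ and is nondecreasing in $|y|$. Let $X_1,\ldots,X_n$ be independent, and suppose that for some $q>0$ and $M\ge1$,
\begin{equation}\label{eq:moments}
 \Var X_i=q,\qquad \E X_i^2\le Mq\le1,\qquad \E[X_i^2e^{\omega(X_i)};|X_i|>1]\le q/100 .
\end{equation}
Let $g_i$ be convex and nondecreasing, with Lipschitz derivative and $g_i(0)=0$. Put $a_i=g_i'(0)$, and write $g_i^+\ge0$ and $g_i^-$ for the even and odd parts of $g_i$. Each coordinate is of one of two types and has a \emph{gain} $\gamma_i$.

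A \emph{light} coordinate has parameters $0<\zeta_i\le q$ and $\beta_i\ge0$, and gain $\gamma_i=\sqrt{q\zeta_i}\,(1\wedge a_i)$. It satisfies
\begin{equation}\label{eq:light}
 Mq\,g_i''(y)\le\eps\big[\zeta_i\lg(\gamma_i/\zeta_i)+\beta_i\big]e^{\eps\omega(y)},
 \qquad g_i^+(y)\le\eps(1+\omega(y)).
\end{equation}
A \emph{heavy} coordinate has $\E X_i=0$, $a_i>0$, parameters $1\le\ell_i\le s_i$, and gain $\gamma_i=q(1\wedge a_i/\ell_i)$. It satisfies
\begin{equation}\label{eq:heavy}
 g_i''(y)\le\eps\ell_i(1\wedge a_i)\cdot
 \begin{cases}1,&|y|\le1/\ell_i,\\ e^{\eps(s_i+\omega(y))},&|y|>1/\ell_i,\end{cases}
 \qquad g_i^+(y)\le\eps(s_i+\omega(y)).
\end{equation}

\begin{proposition}\label{prop:step}
Assume that $\sum_{\rm light}\zeta_i\le4$ and $\sum_{\rm heavy}qe^{s_i}\le\eps$, where $\eps$ is at most a small absolute constant. Then
\[
 \log\E\min_{x=\pm1}\exp\Big(\sum_ig_i(xX_i)\Big)
 \le-c\Big(1\wedge\sum_i\gamma_i\Big)+C\eps\sum_{\rm light}\beta_i,
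\]
with $c,C$ independent of $\eps$.
\end{proposition}

\begin{proof}
We omit the index $i$ where possible. We shall use $\E e^{\omega(X)}\le2$, $\E X^2e^{\omega(X)}\le2Mq$ (at most $2q$ for heavy coordinates), and
\begin{equation}\label{eq:budget}
 \sum_{\rm heavy}q\ell_i^4e^{5\eps s_i}\le C\eps .
\end{equation}

\emph{Step 1: the Fourier formula.} The minimum equals $\exp(\sum g_i^+(X_i)-|\sum g_i^-(X_i)|)$. Its expectation is therefore
\[
 \int\prod_j\varphi_j(t)\,\nu(dt),\qquad \varphi_j(t)=\E e^{g_j^+(X_j)+itg_j^-(X_j)} .
\]
Let $X'$ be an independent copy of $X$. For each coordinate put
\[
 Y=X-X',\qquad \sP=g^+(X)+g^+(X'),\qquad \sS=|g^-(X)-g^-(X')| .
\]
Then $|\varphi(t)|^2=\E[e^{\sP}\cos t\sS]$. Let $\Pi$ be the measure on the disjoint union of $n$ copies of the probability space that has density $\frac12e^{\sP_i}$ on the $i$th copy, and take $S=\sS_i$ there. Since $|\varphi|\le e^{(|\varphi|^2-1)/2}$, the quantity to be bounded is at most
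\[
 R-\GG(\Pi),\qquad R=\tfrac12\sum_i\E(e^{\sP_i}-1).
\]
Because $g$ is convex and nondecreasing, $(g^-)'\ge a/2$. Hence $\sS\ge a|Y|/2$.

\emph{Step 2: isolated jumps.} For heavy $i$, let $E_i$ be the event that one of $|X_i|,|X_i'|$ exceeds $1/\ell_i$ and the other is at most $1/(4\ell_i)$. For light $i$, let $E_i=\emptyset$. Write $\Pi_1,R_1,G_1$ for the contributions of these events, and $\Pi_2,R_2,G_2$ for the rest. Put $N=\sum_{\rm heavy}\P(E_i)(1\wedge a_i/\ell_i)$.

On $E_i$, say with $|X|>1/\ell$, condition \eqref{eq:heavy} gives
\begin{gather*}
 \sP-\sS\le g(-|X|)+g(|X'|)\le g(-1/\ell)+g(1/(4\ell))\le-a/(2\ell),\\
 1\wedge\sS\le1\wedge2g(|X|)\le4(1\wedge a/\ell)\,\ell^2X^2e^{\eps(s+\omega(X))}.
\end{gather*}
The first line yields
\[
 \int G_1\,d\nu-R_1=\tfrac12\sum_i\E[1-e^{\sP_i-\sS_i};E_i]\ge N/6 .
\]
Next, $\norm{1-\cos tS}_{L^2(\nu)}^2\le2(1\wedge S)$. Minkowski's inequality, Cauchy--Schwarz, the second line and \eqref{eq:budget} give
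\[
 \tfrac12\int G_1^2\,d\nu\le\Big(\int\sqrt{1\wedge S}\,d\Pi_1\Big)^2
 \le N\sum_{\rm heavy}\E\Big[e^{2\sP_i}\frac{1\wedge\sS_i}{1\wedge a_i/\ell_i};E_i\Big]\le C\eps N .
\]
Hence $I_1:=\int(1-e^{-G_1})\,d\nu\ge R_1+N/7$.

By Chebyshev's inequality and \eqref{eq:budget}, $\Pi_1$ has mass at most $C\eps$, so $G_1\le1/2$. It follows that $\GG(\Pi)\ge1-e^{-\GG(\Pi)}\ge I_1+\frac12(1-e^{-\GG(\Pi_2)})$. We use this when $\GG(\Pi_2)\le1$. Otherwise we use $\GG(\Pi)\ge\GG(\Pi_2)$ and $I_1\le1/2$. In both cases $\GG(\Pi)\ge I_1+\GG(\Pi_2)/4$, so
\begin{equation}\label{eq:split}
 R-\GG(\Pi)\le R_2-N/7-\GG(\Pi_2)/4 .
\end{equation}

\emph{Step 3: the remaining gain.} Let $F_i$ be the event that $|X_i|,|X_i'|\le1/\ell_i$, with $\ell_i=1$ for light $i$. It is disjoint from $E_i$. Put
\[
 W=\sum_{\rm light}\gamma_i,\qquad J_i=\ell_i(1\wedge a_i)\E[Y_i^2;F_i],\qquad J=\sum_{\rm heavy}J_i\le C\eps .
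\]
For light $i$, \eqref{eq:moments} gives $\E[Y^2;F_i]\ge2q-8q/100\ge q$. Apply Lemma~\ref{lem:esseen} with $b$ supported on the events $F_i$, equal there to $\frac14\sqrt{\zeta_i/q}\,|Y_i|$ for light $i$ and to $\frac12\ell_i|Y_i|$ for heavy $i$. Then $b\le1$ and $\int b^2d\Pi_2\le e^{2\eps}/4+C\eps\le1$. On $F_i$ we have $1\wedge\sS\ge(1\wedge a)|Y|/2$. Therefore
\begin{equation}\label{eq:gain}
 \GG(\Pi_2)\ge c\lg(W+J).
\end{equation}

For heavy $i$, centering gives $|\E[X;|X|\le1/\ell]|\le\ell q$, and thus
\begin{equation}\label{eq:center}
 \E[Y^2;F_i]\ge\E[X^2+X'^2;F_i]-2\ell^2q^2 .
\end{equation}
If $\P(|X|>1/\ell)\ge q/4$, then $\P(E_i)\ge q/5$. Otherwise $\E[X^2;|X|\le1/\ell]\ge0.74q$ by \eqref{eq:moments}, so $\E[Y^2;F_i]\ge q$ and $J_i\ge\gamma_i$. Consequently
\begin{equation}\label{eq:heavygain}
 \sum_{\rm heavy}\gamma_i\le J+5N .
\end{equation}

\emph{Step 4: the remaining loss.} We use $e^{\sP}-1\le\sP e^{\sP}$ and $g^+(y)\le\frac12y^2\sup_{|u|\le|y|}g''(u)$. By \eqref{eq:light}, a light coordinate contributes at most $C\eps[\zeta\lg(\gamma/\zeta)+\beta]$ to $R_2$. Concavity gives $\sum\zeta_i\lg(\gamma_i/\zeta_i)\le4\lg W$.

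For a heavy coordinate, $\sP\le1$ on $F_i$. By \eqref{eq:center}, this event contributes at most $C\eps[J_i+\ell^3q^2(1\wedge a)]$. Outside $E_i\cup F_i$, both $|X|$ and $|X'|$ exceed $1/(4\ell)$, and this contributes at most $C\eps\ell^3e^{3\eps s}q^2(1\wedge a)$. By \eqref{eq:budget}, $\ell^3e^{3\eps s}q^2(1\wedge a)\le\gamma_i$. With \eqref{eq:heavygain} we obtain
\[
 R_2\le C\eps\Big(\lg W+J+N+\sum\beta_i\Big).
\]
Since $J\le1$, the first three terms are absorbed in \eqref{eq:split} by \eqref{eq:gain}. What remains is $-c(N+\lg(W+J))+C\eps\sum\beta_i$, and \eqref{eq:heavygain} completes the proof.
\end{proof}

\section{Online discrepancy for product inputs}\label{sec:upper}

We fix a small $\eps>0$ and then a large $\sigma_0$. In this section $c,C$ do not depend on them, while the constants in $\lesssim$ may. Both are absolute in the end. Increasing $\sigma$ to $\sigma_0$ changes our bounds by a constant factor, so we assume $\sigma\ge\sigma_0$.

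\subsection{Normalization}

Put
\[
 \Lambda=\log\sigma,\quad L=5\log(n\sigma),\quad A=\frac{20\sigma\Lambda^{1/\alpha}}\eps,\quad
 q=\frac p{A^2},\quad \omega(y)=\frac\Lambda\eps|y|^\alpha\mathbf 1_{|y|>1}.
\]
Then $1/(n\sigma^4)\le q\le\sigma^{-2}$ and $\Lambda^8q\le\eps$. We sign the vectors $X=v_t/A$, and $d$ denotes the normalized state. With $u=|w/\sigma|^\alpha$, the event $|X_i|>1$ implies $u>20\Lambda$ and $w^2e^{\omega(X_i)}\le\sigma^2u^2e^{u/20}\le\sigma^2e^{u/2}$. Hence
$\E[X_i^2e^{\omega(X_i)};|X_i|>1]\le2q\sigma^2e^{-10\Lambda}$, and \eqref{eq:moments} holds with $M=1$.

Choose the exponent $\lambda$ and the truncation level $\rho$ by
\[
 \lambda=\Lambda,\ \ \rho=\frac L\Lambda\quad(\alpha=1);\qquad
 \lambda=\max\Big\{\sqrt{\Lambda L},\sqrt{\frac r{\Lambda^{-1}+q\LL}}\Big\},\ \ \rho=\frac\lambda\Lambda\quad(\alpha=2).
\]
Put $\eta=\lambda\sqrt{q/n}$ and $\delta=q\wedge\eta$. In both cases
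\begin{equation}\label{eq:basic}
 \lambda\rho=\Lambda\rho^\alpha\ge L,\qquad \rho\ge\max\{1,\lambda/\Lambda\},\qquad \delta\ge e^{-L}.
\end{equation}
Since $\lambda|y|\le\eps\omega(y)$ for $|y|>\rho$,
\begin{equation}\label{eq:trunc}
 \E[e^{\lambda\norm X_\infty};\norm X_\infty>\rho]\le ne^{-L/(2\eps)}\le\eps\delta .
\end{equation}

We are in the \emph{two-level case} if $nq>1$ and $\lambda<\Lambda^2\sqrt{nq}$. We then put $m=\max\{n/\Lambda^2,1/q\}$ and note that
\begin{equation}\label{eq:two}
 \eta\le\Lambda^2q,\qquad \lambda/m\le\lambda\sqrt{q/m}\le\Lambda\eta\le1 .
\end{equation}
Otherwise we are in the \emph{one-level case} and put $m=n$.

\subsection{The curvature profile}

For a slope $z\in(0,1]$ define
\[
 \hat z=\max\{z,1/m\},\quad \zeta=\hat z\wedge q,\quad s=1+\log_+\frac{\eps\hat z}q,\quad
 \ell=s\wedge\Lambda^{1/\alpha}s^{1-1/\alpha},\quad \kappa=\ell\sqrt{\zeta/q}.
\]
Here $s\le L$ and $s\wedge\Lambda\le\ell\le\lambda$. Call $z$ \emph{light} if $\eps\hat z\le q$, and \emph{heavy} otherwise. Set
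\begin{equation}\label{eq:chi}
 \lambda\chi(z)=
 \begin{cases}
 \eps\,(\zeta/q)\lg\big(\sqrt{q/\zeta}\,(1\wedge\lambda z)\big),&z\text{ light},\\
 \eps\min\{\lambda z\ell,s,\Lambda\},&z\text{ heavy}.
 \end{cases}
\end{equation}
The function $\chi$ is continuous, and $d\log\chi/d\log z\in[0,2]$ on each piece. Also $\chi\le\eps z\kappa$ and $\lambda\chi\le\eps(s\wedge\Lambda)$. On $(0,1/m]$ the function $\kappa$ is a constant $\kappa_0\le1/\sqrt{mq}$, with equality if $mq\ge1$. Put
\[
 z_1=\frac1{n(8+\lambda\kappa_0+\sqrt{n/m})},\qquad z_0=z_1e^{-\eps\kappa_0\rho},\qquad
 H=\int_0^1\frac{dz}{\chi(\max\{z,z_0\})}.
\]
Let $\phi$ be the convex $C^1$ function with $\phi=0$ on $(-\infty,0]$, with $\phi''=\chi(\max\{\phi',z_0\})$ on $(0,H)$, and with $\phi'=1$ on $[H,\infty)$. Finally put $s_n=1+\log_+(\eps/(nq))$ and $h=\log(e+s_n^{-1}\log n)$.

\begin{lemma}[Growth]\label{lem:growth}
Let $g(y)=\lambda[\phi(t+y)-\phi(t)]$ and $z=\phi'(t)$.
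\begin{enumerate}
\item[(i)] If $z\ge z_0$, then $g''(y)\le\lambda\chi(z)e^{4\eps(s+\omega(y))}$ and $g^+(y)\le\eps(s+\omega(y))$. For $|y|\le1/\ell$, also $g''(y)\le2\lambda\chi(z)$. Here $s,\ell$ are evaluated at $z$.
\item[(ii)] If $z<z_0$, then $g''(y)\le\eps\lambda z_1\kappa_0$ for $|y|\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $y\ge0$ let $u(y)=\log(\phi'(t+y)/z)$. Then $g''(\pm y)\le\lambda\chi(z)e^{2u(y)}$, and the value of $s$ at the slope $\phi'(t+y)$ is at most $s+u$. From $\chi\le\eps z\ell$ we get
\[
 u'\le\eps(\ell+u),\qquad u'\le\eps\Lambda^{1/\alpha}(s+u)^{1-1/\alpha}.
\]
The first inequality gives $u\le2\eps\ell y$ for $y\le1$, and the second gives $u\le\eps(s+\Lambda y^\alpha)$ for all $y$. This proves the bounds on $g''$. For $|y|\le1$ we have $g''\le\eps(s+u(1))\le2\eps s$, so $g^+\le\eps s$. For $|y|>1$ we have $g^+\le\Lambda|y|^\alpha=\eps\omega(y)$, because $g'\le\Lambda$ if $\alpha=1$ and $g''\le\Lambda$ if $\alpha=2$.

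(ii) Below $1/m$, the logarithm of $\max\{\phi',z_0\}$ grows at rate at most $\eps\kappa_0$. It therefore stays below $\log z_1$ for time $\rho$.
\end{proof}

\begin{lemma}[Width]\label{lem:width}
$H\lesssim\sqrt{nq}+h+\rho+\lambda q\LL$.
\end{lemma}

\begin{proof}
Put $u_1=\sqrt{q/\zeta}\ge1$ and $u_2=\lambda zu_1$. By \eqref{eq:chi}, $\eps/\chi\le1/(z\kappa)+E$, where
\[
 E=\frac\lambda{s\wedge\Lambda}\quad(z\text{ heavy}),\qquad
 E=\frac{\lambda q\,\mathbf 1_{u_2\ge1}}{\zeta\,(1+\log_+(u_1\wedge u_2))}\quad(z\text{ light}).
\]
For $z\ge\sqrt q$ we have $s\ge\Lambda/2$. So the heavy range contributes $O(\lambda\sqrt q+\lambda/\Lambda)=O(\rho)$ to the integral of $E$. The light slopes with $z\le1/m$ or $z\ge q$ contribute at most $2\lambda q/\eps$, by the bound $E\le\lambda q/\zeta$. For $1/m\le z\le q$ we have $\zeta=z$. There $\log u_1$ and $\log u_2$ are affine in $\log z$ with slopes $\mp\frac12$, and $\log z$ ranges over an interval of length at most $\log n$. This range contributes $O(\lambda q\LL)$.

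It remains to integrate $1/(z\kappa)$. On $[1/m,1]$, the light slopes contribute $O(\sqrt{mq})+\log(1/\eps)$. For the heavy slopes $dz/z=ds$, and $s_n\le s\le L\wedge(s_n+\log n)$. They contribute at most
\[
 \int\Big(\frac1s+\frac{s^{1/\alpha-1}}{\Lambda^{1/\alpha}}\Big)ds\le h+2\rho .
\]
The interval $[0,1/m]$, with $z$ replaced by $\max\{z,z_0\}$, contributes
\[
 \frac{1+\log(1/(mz_1))}{\kappa_0}+\eps\rho\lesssim\frac{\log\Lambda}{\kappa_0}+\rho,
\]
since $1/(mz_1)\le C\Lambda^4(1+\lambda\kappa_0/\Lambda)$.

If $mq>1$, then $\kappa_0^{-1}\log\Lambda=\sqrt{mq}\log\Lambda$. This is at most $\sqrt{nq}$ in the two-level case and at most $\lambda/\Lambda$ in the one-level case. If $mq\le1$, then $\kappa_0\ge s_n\wedge\Lambda$. Since $\Lambda\le s_n+\log n$, we have $\log\Lambda\le\log s_n+h$, and so $\kappa_0^{-1}\log\Lambda\le1+h$.
\end{proof}

\subsection{The potential and the signing rule}

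In the two-level case, let $\phi_o$ be the convex $C^1$ function that vanishes on $(-\infty,0]$, satisfies
\[
 \phi_o''=\eps q^{-1/2}\max\{\phi_o',1/(4n)\}^{3/2}
\]
until its slope reaches $1/m$, and is affine afterwards. The slope $1/m$ is reached at a point $H_o\lesssim\sqrt{nq}$. Define
\[
 F(d)=\min_{\vartheta\ge\rho}\Big\{\vartheta+\sum_i\phi_o(|d_i|-\vartheta)\Big\},\qquad
 K=H_o+\rho+\frac{\log(1/z_0)}\lambda,\qquad B(d)=e^{\lambda(F(d)+K)} .
\]
By \eqref{eq:basic} and $\kappa_0\le\lambda$, we have $K\lesssim\sqrt{nq}+\rho$. In the one-level case put $B=0$ and $K=0$. In both cases let
\[
 V(d)=\min_{\theta\in\R}\big(e^{\lambda\theta}+B(d)\big)\exp\Big(\lambda\sum_i\phi(|d_i|-\theta)\Big).
\]
\emph{The rule chooses the sign $x$ that minimizes $V(d+xX)$}, taking $x=1$ at ties.

Put $z_i=\phi'(|d_i|-\theta)$ and $\mu=B/(e^{\lambda\theta}+B)$. The logarithmic derivative of the objective in $\theta$ is $\lambda(1-\mu-\sum z_i)$. Hence there is a minimizer with
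\begin{equation}\label{eq:kkt}
 \norm d_\infty-H\le\theta\le\norm d_\infty,\qquad \sum_iz_i=1-\mu .
\end{equation}
Using this minimizer, testing $\theta=\norm d_\infty$, and shifting $\theta$ and $\vartheta$ by $\norm y_\infty$, we obtain
\begin{equation}\label{eq:Vbounds}
 e^{\lambda(\norm d_\infty-H)}\le V(d)\le2e^{\lambda(\norm d_\infty+K+\rho)},\qquad
 V(d+y)\le e^{\lambda\norm y_\infty}V(d).
\end{equation}

\begin{proposition}\label{prop:drift}
If $\norm d_\infty\ge H_*:=2(H+K+2\rho)$, then $\E\min_xV(d+xX)\le(1-c\delta)V(d)$.
\end{proposition}

\begin{proof}
After reflecting coordinates we may assume $d_i\ge0$. Fix $\theta$ as in \eqref{eq:kkt}, so that $\theta\ge\rho$. In the two-level case also fix a minimizer $\vartheta$ for $F(d)$, and put $o_i=\phi_o'(d_i-\vartheta)$. Then $\sum o_i\le1$, with equality if $\vartheta>\rho$. Define
\[
 f_i(y)=\lambda[\phi(d_i+y-\theta)-\phi(d_i-\theta)],\qquad
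 f_i^o(y)=\lambda[\phi_o(d_i+y-\vartheta)-\phi_o(d_i-\vartheta)].
\]
In the one-level case put $o_i=0$ and $f_i^o=0$; there $\mu=0$. Let $g_i=f_i+\mu f_i^o$ on $[-\rho,\rho]$, continued by its tangents outside this interval.

Suppose $\norm X_\infty\le\rho$, and put $U_x=\sum f_i^o(xX_i)$. Since $\theta,\vartheta\ge\rho$, a coordinate that crosses zero contributes nothing to either sum in the potential. Keeping $\theta$ and $\vartheta$ fixed gives
\begin{equation}\label{eq:increment}
 \frac{V(d+xX)}{V(d)}\le e^{\sum f_i(xX_i)}\big(1+\mu(e^{U_x}-1)\big)
 \le e^{\sum g_i(xX_i)}\big(1+\mu U_x^2e^{2|U_x|}\big).
\end{equation}
The last step uses $1+\mu(e^u-1)\le e^{\mu u}+\mu u^2e^{|u|}$. We now check the hypotheses of Proposition~\ref{prop:step}, with $20\eps$ in place of $\eps$.

\emph{Active coordinates.} Call $i$ active if $z_i\ge z_0$. Consider the two-level case and suppose an active coordinate exists. Then $1-\mu\ge z_0$, so $e^{\lambda\theta}\ge z_0B$ and $\theta\ge\vartheta+H_o+\rho$. Every active coordinate has $d_i>\theta$. It follows that $o_i=1/m$ and that $f_i^o$ is linear on $[-\rho,\rho]$. In both cases, therefore, at most $m$ coordinates are active, and $\sum_{\rm active}\hat z_i\le2$.

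Give an active coordinate the type and the parameters $\zeta,s,\ell$ of the slope $z_i$, and put $\beta_i=0$. Since $a_i\ge\lambda z_i$, Lemma~\ref{lem:growth}(i) and \eqref{eq:chi} give \eqref{eq:light} or \eqref{eq:heavy}. Moreover $\sum_{\rm heavy}qe^{s_i}=e\eps\sum_{\rm heavy}\hat z_i\le6\eps$.

\emph{Inactive coordinates.} Declare these light, with
\[
 \zeta_i=q\wedge\max\{o_i,1/(4n)\},\qquad \beta_i=q\lambda z_1\kappa_0+\mu\eta/n .
\]
Then $\sum_{\rm light}\zeta_i\le4$. By the definition of $z_1$ and $\kappa_0\le1/\sqrt{mq}$, we have $\sum\beta_i\le\delta+\mu\eta$. Lemma~\ref{lem:growth}(ii) gives $qf_i''\le\eps\beta_i$ on $[-\rho,\rho]$.

In the two-level case $1/m\le q$, so $\log\max\{\phi_o',1/(4n)\}$ grows at rate at most $\eps$. Thus
\[
 q\mu(f_i^o)''(y)\le2\eps\,\mu\lambda\zeta_i\sqrt{q\zeta_i}\;e^{2\eps\omega(y)} .
\]
If $o_i<1/(4n)$, then $\mu\lambda\zeta_i\sqrt{q\zeta_i}\le\mu\eta/n$. Otherwise $a_i\ge\mu\lambda\zeta_i$, and \eqref{eq:two} gives
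$\mu\lambda\zeta_i\sqrt{q\zeta_i}\le\gamma_i\wedge\zeta_i\le\zeta_i\lg(\gamma_i/\zeta_i)$.
Finally, in both cases $g_i''\le2\eps$ and $g_i'\le2\lambda$, so $g_i^+\le2\eps(1+\omega)$. This proves \eqref{eq:light}.

\emph{The total gain.} We claim that
\begin{equation}\label{eq:total}
 \sum_i\gamma_i\ge c(\delta+\mu\eta).
\end{equation}
Every active coordinate has $\gamma_i\ge\delta z_i$. For heavy ones this follows from $\lambda\ge\ell_i$. For light ones it follows from $\sqrt{q\zeta_i}\ge qz_i$ and $\lambda\sqrt{q\zeta_i}\ge\delta$. Since $nz_0\le1/8$, we get $\sum\gamma_i\ge\delta(7/8-\mu)$. This proves \eqref{eq:total} in the one-level case.

In the two-level case, suppose first that $\sum o_i<1/2$. Then $\vartheta=\rho$ and $F(d)\le\rho+\sum o_id_i\le\rho+\norm d_\infty/2$. Therefore $\mu\le Be^{-\lambda\theta}\le e^{-\lambda\rho}\le\delta$, and \eqref{eq:total} follows.

Suppose next that $\sum o_i\ge1/2$. A heavy coordinate has $z_i>q/\eps$, so there are at most $\eps/q\le\eps m$ of them, and their $o_i$ sum to at most $\eps$. The coordinates with $o_i<1/(4n)$ contribute at most $1/4$ to $\sum o_i$. Every other coordinate is light and has $\zeta_i\ge1/(4n)$, hence $\gamma_i\ge\mu\eta o_i/2$ by \eqref{eq:two}. Thus $\sum\gamma_i\ge\mu\eta/10$. Together with the previous bound and $\eta\ge\delta$, this proves \eqref{eq:total}.

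Put $Z=\min_xe^{\sum g_i(xX_i)}$. For small $\eps$, Proposition~\ref{prop:step} gives $\E Z\le1-c(\delta+\mu\eta)$. Applied to the functions $2g_i$, with $40\eps$, it gives $\E Z^2\le C$.

\emph{The quadratic error.} This term occurs only in the two-level case. Put $\tau=\Lambda^3\eta\le\eps$. Since $m\ge n/\Lambda^2$ and $X_i$ is centered,
\[
 |f_i^o(y)|\le\frac{\lambda|y|}m\le\frac{\tau|y|}{\sqrt{nq}},\qquad
 |\E f_i^o(xX_i)|\le q\sup(f_i^o)''\le\frac\tau n .
\]
Using $nq>1$ and $\E X_i^2e^{|X_i|}\le4q$, we get $\E\exp(\pm f_i^o(xX_i)/\tau)\le1+5/n$. Hence $\E e^{|U_x|/\tau}\le C$ for each fixed $x$, and $\E U_x^4e^{4|U_x|}\le C\tau^4$. By Cauchy--Schwarz and \eqref{eq:two},
\[
 \mu\,\E\Big[Z\sum_{x=\pm1}U_x^2e^{2|U_x|}\Big]\le C\mu\tau^2\le C\mu\eta\Lambda^8q\le C\eps\mu\eta .
\]
Now take the minimum over $x$ in \eqref{eq:increment}, and use \eqref{eq:Vbounds} and \eqref{eq:trunc} when $\norm X_\infty>\rho$. The expected ratio is at most $1-c(\delta+\mu\eta)+C\eps\mu\eta+\eps\delta$, which proves the proposition.
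\end{proof}

\subsection{Terminal moments}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\norm d_\infty\le H_*$, then \eqref{eq:trunc} and \eqref{eq:Vbounds} bound both $V(d)$ and $\E V(d+xX)$ by $Q=4e^{\lambda(H_*+K+2\rho)}$. With Proposition~\ref{prop:drift}, we get
$\E V(d_{t+1})\le(1-c\delta)\E V(d_t)+Q$ for all $t$. So $\E V(d_T)\le CQ/\delta\le CQe^{\lambda\rho}$ for every $T$. By Markov's inequality and \eqref{eq:Vbounds}, with probability at least $1-e^{-r}$,
\begin{equation}\label{eq:terminal}
 \norm{d_T}_\infty\le C(H+K+\rho)+r/\lambda .
\end{equation}
Insert Lemma~\ref{lem:width} and the choice of $\lambda$, and note that $Lq\LL\lesssim\sqrt{nq}$. The right side is then at most a constant times
\[
 \sqrt{nq}+h+\Big(\frac{L+r}\Lambda\Big)^{1/\alpha}+\sqrt{rq\LL}.
\]
Multiply by $A\asymp\bar\sigma$. Since $A^2nq=k$ and $s_n\gtrsim\log(e+\bar\sigma^2/k)$, the result is $O(\DD)$.
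\end{proof}

\subsection{Noncentered inputs}

\begin{proof}[Proof of Theorem~\ref{thm:noncentered}]
Now \eqref{eq:moments} holds with $M=2\sigma^2$. Use the one-level construction for all parameter values. Declare every slope light, with $s=\ell=1$, and divide the first formula in \eqref{eq:chi} by $M$. Lemma~\ref{lem:growth} and the one-level proof of Proposition~\ref{prop:drift} remain valid, with the factor $M$ now cancelling the one in \eqref{eq:light}. Centering is not used, because there are no heavy coordinates.

In the proof of Lemma~\ref{lem:width}, the slopes with $\hat z\ge q$ have $\kappa=1$ and $E\le\lambda$. Also $\kappa_0^{-1}(1+\log(9+\lambda\kappa_0))\lesssim1+\sqrt{nq}+\lambda$. Hence
\[
 H\lesssim M\big(\sqrt{nq}+\log(2n)+\lambda+\rho+\lambda q\LL\big).
\]
For $\alpha=1$ this is $O(M(\sqrt{nq}+L))$. Multiply \eqref{eq:terminal} by $A$ and use $\sigma\Lambda L\lesssim\sqrt n+\sigma\Lambda^2$. For $\alpha=2$ and fixed $\sigma$, the bound \eqref{eq:terminal} is of order at most $\sqrt n+\lambda\LL+r/\lambda$, and hence of order at most $\sqrt{n+r\LL}$.
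\end{proof}

\section{Online discrepancy without independence}\label{sec:oblivious}

\begin{lemma}\label{lem:density}
Let $b=5\sqrt n$ and $Q=(-\pi/2,\pi/2)^n$. Let $f_0$ be the probability density on $bQ$ proportional to $\prod_i\cos^2(y_i/b)$. There is a positive probability density $f$ on $\R^n$ with $f_0\le6f$ such that
\begin{gather}
 f(y+v)f(y-v)\ge e^{-1}f(y)^2\qquad(y\in\R^n,\ v\in[-1,1]^n),\label{eq:curv}\\
 \int_{\norm y_\infty>b\pi/2+C\sqrt{r\log n}}f\le6e^{-r}\qquad(r\ge0).\label{eq:ftail}
\end{gather}
\end{lemma}

\begin{proof}
Let $u(z)=-2\log\cos z$, so that $u''=2+(u')^2/2$. Put $U_0(z)=\sum u(z_i)$ on $Q$, and take its Lipschitz envelope
\[
 U_1(y)=\min_{z\in Q}\{U_0(z)+a\norm{y-z}_2\},\qquad a=4\sqrt n .
\]
A minimizer $z$ satisfies $\norm{\nabla U_0(z)}_2\le a$, so $\sum u''(z_i)\le10n$. Fix $v\in[-1,1]^n$. Near $t=0$, the function $t\mapsto U_1(y+tv)$ is touched from above by $U_0(z+tv)+a\norm{y-z}_2$, whose second derivative at $0$ is at most $10n$. This holds at every $y$, so $U_1(y+tv)-5nt^2$ is concave in $t$. The central second difference of $U_1(\cdot/b)$ in direction $v$ is therefore at most $10n/b^2=0.4$.

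We next show that the envelope adds little mass. Let $u_\tau(y)=\min_z\{u(z)+(y-z)^2/(2\tau)\}$. The substitution $y=z+\tau u'(z)$ gives
\[
 \int_\R e^{-u_\tau}\le\int_{-\pi/2}^{\pi/2}e^{-u}(1+\tau u'')=\frac\pi2(1+4\tau).
\]
For $D\ge0$, the integer $j=\max\{1,\lceil aD\rceil\}$ satisfies $a^2D^2/(2j)+j/2\le aD+1/2$. Thus
$e^{-U_1(y)}\le\sum_{j\ge1}e^{(1-j)/2}\prod_ie^{-u_{j/a^2}(y_i)}$, and
\begin{equation}\label{eq:mass}
 \int e^{-U_1}\le\Big(\frac\pi2\Big)^n\sum_{j\ge1}e^{(1-j)/2+j/4}\le6\int_Qe^{-U_0}.
\end{equation}

Finally let $P=\max\{2,\log n\}$ and $U_2(y)=\inf_{z\in bQ}\norm{y-z}_P^2/(40P)$. The smoothness inequality
\[
 \norm{y+v}_P^2+\norm{y-v}_P^2\le2\norm y_P^2+2(P-1)\norm v_P^2
\]
\cite{BCL94} and $\norm v_P\le e$ bound the second difference of $U_2$ by $e^2/20<0.4$. Take $f$ proportional to $\exp(-U_1(y/b)-U_2(y))$. Then \eqref{eq:curv} holds. On $bQ$ we have $U_2=0$ and $U_1(y/b)\le U_0(y/b)$. So \eqref{eq:mass} gives both $f_0\le6f$ and $\int_{U_2>r}f\le6e^{-r}$. Since $\norm y_\infty\le b\pi/2+\sqrt{40PU_2(y)}$, this proves \eqref{eq:ftail}.
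\end{proof}

We use Aden-Ali's coupling lemma \cite{AA26}. It states that if $a_j^\pm\in[0,1/3]$ and $a_j^++a_j^-\ge1/3$ for $j=1,2,3$, then there are coupled variables $\delta_j\in\{-1,0,1\}$ with $\P(\delta_j=\pm1)=a_j^\pm$ and $\delta_1+\delta_2+\delta_3\in\{\pm1\}$.

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}(i)]
Draw three states $Y_1,Y_2,Y_3$ from $f_0$. When $v_t$ arrives, put
\[
 a_j^\pm=\tfrac13\min\{1,f(Y_j\pm v_t)/f(Y_j)\}.
\]
By \eqref{eq:curv}, the two ratios sum to at least $2e^{-1/2}>1$. So $a_j^++a_j^-\ge1/3$ at every state. Sample the coupling, replace $Y_j$ by $Y_j+\delta_jv_t$, and output $x_t=\delta_1+\delta_2+\delta_3$.

Each $Y_j$ follows a Metropolis chain that preserves $f$. Its density therefore remains at most $6f$ at all times. The vector $d_T$ is the sum of the three displacements, and the initial states lie in $bQ$. By \eqref{eq:ftail},
$\P(\norm{d_T}_\infty>3\pi b+C\sqrt{r\log n})\le108e^{-r}$. Replace $r$ by $r+5$. The prefix bound follows by a union bound.
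\end{proof}

\section{Implementation of the signing rules}

We count operations on real numbers, including elementary functions, and make no claim about bit complexity.

The recursion in Section~\ref{sec:upper} survives if the chosen successor is within a factor $1+c\delta/2$ of the better one. It therefore suffices to evaluate $\log V$ to additive accuracy of order $1/(n\sigma^4)$. The function $\phi$ is obtained from the explicit monotone function $1/\chi$ by quadrature on a geometric grid. The values $F$ and $\log V$ are one-dimensional convex minima. For $V$, the search interval is given by \eqref{eq:kkt}. For $F$, the minimizer can be taken to be $\rho$ or within $H_o$ of the $\lceil m\rceil$th largest $|d_i|$. Each arrival thus costs a number of operations polynomial in $n$, $\sigma$ and $r$, regardless of $T$.

The rule of Section~\ref{sec:oblivious} is stated with exact evaluation of $f$ up to its normalizing constant. This is a convex minimization, and the normalizing constant cancels in the Metropolis ratios.

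\section{Lower bounds, sharpness, and further questions}

\subsection{A forcing stage}

Let $\Psi$ be the standard normal distribution function. For an integer $t$ and $0<p\le1$, put
\[
 u(y,j)=\Psi\Big(\frac{y-4\sqrt{pt}}{\sqrt{p(2t-j)}}\Big),\qquad 0\le j\le t .
\]
Consider a set $I$ of $m$ coordinates during a stage of $t$ arrivals. Let $y_i$ be the change in coordinate $i$ since the stage began. Call the $j$th arrival $v$ \emph{good} if, at the values $y_i$ just before it,
\begin{equation}\label{eq:good}
 \Big|\sum_{i\in I}u_y(y_i,j)v_i\Big|\le\frac{c_0m}t,\quad
 \Big|\sum_{i\in I}u_{yy}(y_i,j)(v_i^2-p)\Big|\le\frac{c_0m}t,\quad
 \sum_{i\in I}|v_i|^3\le c_0mp^{3/2}\sqrt t .
\end{equation}

\begin{lemma}\label{lem:stage}
There are absolute constants $c_0,t_0>0$ with the following property. If $t\ge t_0$ and all $t$ arrivals are good, then for any signs at least $m/2000$ coordinates of $I$ end with $y_i\ge\sqrt{pt}$.
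\end{lemma}

\begin{proof}
We have $\partial_ju=-\frac p2u_{yy}$ and $|\partial_y^lu|\le C(pt)^{-l/2}$ for $1\le l\le4$. For either sign $x$, Taylor's formula gives
\[
 u(y+xv,j)-u(y,j-1)=xu_yv+\tfrac12u_{yy}(v^2-p)+O\big(|v|^3(pt)^{-3/2}+t^{-2}\big),
\]
with derivatives taken at $(y,j)$. So over the whole stage, $\sum_Iu$ decreases by at most $Cm(c_0+1/t)$. It starts at $m\Psi(-2\sqrt2)>0.0023m$. At the end, a coordinate with $y_i<\sqrt{pt}$ contributes at most $\Psi(-3)<0.0014$, and every coordinate contributes at most one.
\end{proof}

We run $J=\lfloor(\log n)/100\rfloor$ stages. The first uses all $m_1=n$ coordinates. Stage $j+1$ uses $m_{j+1}=\lceil m_j/2000\rceil$ of the coordinates that rose in stage $j$. Then $m_j\ge n^{0.9}$ for $j\le J$. If the stages have lengths $t_j$ and all arrivals are good, some coordinate rises by $\sum_j\sqrt{pt_j}$.

\begin{proposition}\label{prop:loglog}
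Let the marks be i.i.d.\ copies of a centered unit-variance variable $W$ with finite fourth moment. Suppose that $n\ge n_0(W)$, $p\ge1/\LL$, $n/\LL\le r\le n$ and $T\ge n$. Then every randomized online rule satisfies
\[
 \P\big(\norm{d_T}_\infty\ge c\sqrt{pr\LL}\big)\ge e^{-r/4},
\]
where $c$ is absolute.
\end{proposition}

\begin{proof}
Consider a stage with $m\ge n^{0.9}$ and $\sqrt n\le t\le n$, and condition on the past. The first sum in \eqref{eq:good} has variance $\varsigma^2\le Cm/t$. If $\varsigma\le c_0m/(2t)$, the first condition holds with probability at least $3/4$. Otherwise, since $|u_y|\le C/\sqrt{pt}$, the Berry--Esseen theorem shows that it holds with probability at least
\[
 \frac1\varsigma\Big(\frac{cm}t-\frac{C_W}{\sqrt{pt}}\Big)\ge c'\sqrt{m/n}\ge c'n^{-1/20}.
\]
By the inequalities of Chebyshev and Markov, the other two conditions fail with probability at most $C_W/(pm)+C_W/\sqrt{pt}\le n^{-1/5}$. Hence each arrival in stage $j$ is good with conditional probability at least $c\sqrt{m_j/n}\ge e^{-C_1j}$, for an absolute $C_1\ge1$.

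Take $t_j=\lfloor r/(4C_1j^2\LL)\rfloor$. For large $n$ we have $\sqrt n\le t_j$, $\sum t_j\le n$ and $\LL/2\le\sum_{j\le J}1/j\le\LL$. Place the stages immediately before time $T$, and reflect coordinates so that the state is nonnegative when they begin. All arrivals are good with probability at least $\exp(-C_1\sum jt_j)\ge e^{-r/4}$. On this event some coordinate reaches $\sum_j\sqrt{pt_j}\ge c\sqrt{pr\LL}$.
\end{proof}

\subsection{Sharpness for product inputs}

We quote three facts from \cite[Section~7]{Wen26a}. Each holds for every randomized online rule, for i.i.d.\ entries and for all sufficiently large $T$.
\begin{enumerate}
\item[(a)] For standard Gaussian marks, $\P(\norm{d_T}_\infty\le b)\le(2e^{-k}+4b/\sqrt{\pi k})^n$.
\item[(b)] If the marks $W$ have an even density that is nonincreasing on $[0,\infty)$, then for any positive mask rate, $\P(\norm{d_T}_\infty\le b)\le\exp(-ne^{-1}\P(|W|>2b))$.
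\item[(c)] Let each entry equal $\pm1$ with probability $q/2$ each, and $0$ otherwise. If $n\ge2^{64}$ and $q\le1/n$, then with probability at least $0.99$,
\[
 \norm{d_T}_\infty\ge\max\Big\{1,\ 1+\Big\lfloor\log_2\frac{\log_2n}{4(16+\log_2(1/(nq)))}\Big\rfloor\Big\}.
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to find a law for each term of \eqref{eq:D}, and to use the law for the largest term. For the first, apply (a) with $b=\sqrt k/20$. The success probability is below $0.85<1-e^{-2}$.

For the second, let the marks vanish except with probability $2\alpha/\sigma^2$. On that event let them be Laplace with scale $\sigma/2$ if $\alpha=1$, and $N(0,\sigma^2/4)$ if $\alpha=2$. These laws satisfy \eqref{eq:model}. Absorb the thinning into the mask and apply (b). Success probability $1-e^{-r}$ requires $\P(|W|>2b)\le2e^{1-r}/n$, which forces $b\ge c\sigma(\log n+r)^{1/\alpha}$.

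For the third, let the marks equal $\pm\bar\sigma$ with total probability $\bar\sigma^{-2}$, and $0$ otherwise. The exponential moment in \eqref{eq:model} is $1+(\sigma-1)/\bar\sigma^2\le2$. Put $q=p/\bar\sigma^2$. Apply (c) to the first $n'=n\wedge\lfloor1/q\rfloor$ coordinates, treating the others as private randomness. If $n'<2^{64}$, use instead that a coordinate is hit an odd number of times with probability tending to $1/2$. This yields the third term when $n'\ge\sqrt n$. When $n'<\sqrt n$, that term is at most $C\bar\sigma\LL\le C'\bar\sigma\sqrt{nq}=C'\sqrt k$.

The fourth term is dominated by the first two if $\alpha=1$, if $p<1/\LL$, if $r<n/\LL$, or if $n$ is bounded. In the remaining case apply Proposition~\ref{prop:loglog} to Gaussian marks.
\end{proof}

\begin{remark}\label{rem:means}
In Theorem~\ref{thm:noncentered}, let $\sigma\ge4$ and $n\ge2$. Take $v_t$ to be a standard Gaussian vector plus an extreme point of $[-\sigma/4,\sigma/4]^n\cap d_{t-1}^\perp$. For any rule, $e_t=\E\norm{d_t}_2^2$ satisfies $e_{t+1}\ge e_t-2\sqrt{e_t}+\sigma^2(n-1)/16$. Hence $\sup_T\E\norm{d_T}_\infty^2\ge c\sigma^4n$, and the leading term $\sigma^2\sqrt n$ is optimal.
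\end{remark}

\subsection{Sharpness for oblivious inputs}

The proof combines the classical adaptive bound \cite{Spe94}, in a form that we derive from Lemma~\ref{lem:stage}, with the sign-guessing device of \cite{KRR24}.

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}(ii)]
The columns of a Hadamard matrix, padded with zeros, force discrepancy $c\sqrt n$. This covers $r\le C\log n$ in the first claim and $\log T\le C\log n$ in the second.

For $N\ge C\log n$, an adaptive adversary can force an increment of $\ell_\infty$-norm $c\sqrt{N\log n}$ within $N$ rounds. For large $n$, run $J$ stages with $p=1$ and $t_j=\lfloor N/J\rfloor$. At each step play an extreme point of $\{v\in[-1,1]^I:\sum u_y(y_i,j)v_i=0\}$. All but at most one of its coordinates are $\pm1$, so it is good. For bounded $n$, play unit vectors orthogonal to the current increment.

An oblivious adversary simulates this strategy against uniformly random guesses of the signs. All $N$ guesses are correct with probability $2^{-N}$. Taking $N=\lfloor r\rfloor$, padding with zeros and averaging over the guesses proves the first claim.

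For the second, take $N=\lfloor\frac12\log_2T\rfloor$ and repeat the simulation in $\lfloor T/N\rfloor$ consecutive blocks. With probability at least $1-\exp(-2^{-N}\lfloor T/N\rfloor)\ge1/2$, some block is guessed correctly. The signed sum at one of its two endpoints then has norm at least half that of the increment.
\end{proof}

\subsection{Further questions}

\paragraph{Very high confidence.}
For sub-Gaussian inputs our rule is tuned to $r$, and the term $\sqrt{pr\LL}$ is proved necessary only for $r\le n$. We do not know whether a single rule is optimal for all $r$, or what the exact order is for much larger $r$.

\paragraph{Unbounded dependent inputs.}
Theorem~\ref{thm:oblivious} needs bounded entries, and Theorems~\ref{thm:upper} and~\ref{thm:noncentered} need independent coordinates. It is open whether uncorrelated unit-variance coordinates with bounded $\psi_1$-norms suffice for horizon-independent discrepancy $O(\sqrt n)$.

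\paragraph{Oblivious sparse inputs.}
By Theorem~\ref{thm:oblivious}(ii) in dimension $k$, prefix discrepancy $O(\sqrt k)$ for all $k$-sparse sequences requires $k\gtrsim\log T\log\log T$. The condition $k\gtrsim\log T(\log\log T)^2$ is sufficient \cite{Hma26}. We have closed this gap only when $k$ is the ambient dimension.

\end{document}
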